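# Multistage estimation of an inverse regression function: the sample complexity at every monotone function and the price of adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many observations are needed to locate the point where a monotone regression function crosses a given level, when the data are collected in $K$ stages. The answer is the value of an explicit deterministic minimization problem. It holds up to absolute constants for every monotone function, every $K$ and every accuracy, with no smoothness assumption. A procedure based on isotonic regression attains the minimax bound under every growth condition once its batch sizes are suitably chosen. It also gives confidence intervals with finite sample coverage under monotonicity alone. With batch sizes that do not depend on the function, it loses at most a factor of order $\log K$ in the budget. We prove that every procedure loses this factor at some function, even if its batch sizes are chosen from the data. There is no such loss for jumps or for crossings of any polynomial order.

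## 1. Introduction

Dose finding, calibration and the tuning of simulated systems all require the input at which a mean response reaches a prescribed level. In the standard model, a design point $x\in[0,1]$ produces the response
$$Y=f(x)+\varepsilon ,$$
where $f$ is nondecreasing and $\varepsilon$ is centered with variance at most $\sigma^2$. The target is the point $d_0$ at which $f$ crosses a level $\theta_0$. Responses are often slow to obtain, so experiments are run in a few batches, each planned from the earlier ones.

Tang, Banerjee and Michailidis [19] showed how valuable a second batch can be. Isotonic regression on one batch has error of order $n^{-1/3}$, while a line fitted to a second, localized batch has error of order $n^{-1/2}$. Their result requires $f'(d_0)>0$ and a bounded third derivative near $d_0$. The second sampling interval involves tuning constants, and they note that they have no quantitative rule for dividing the budget. This leaves three questions for an experimenter who knows only that $f$ is monotone. What accuracy is possible with $K$ stages? Can it be reached, with valid confidence intervals, without knowing how $f$ behaves near $d_0$? How should the budget be divided?

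We answer all three up to absolute constants. Let $h(r)$ be the number of replications needed to detect the sign of $f-\theta_0$ at distance $r$ from $d_0$. A uniform design on an interval of length $r'$ resolves distance $r$ with about $(r'/r)h(r)$ observations. This suggests the quantity
$$N_K(h,\delta)=\inf\left\{\sum_{l=1}^{L}\frac{r_{l-1}}{r_l}\,h(r_l):\ 1\le L\le K,\ \ 1=r_0\ge r_1\ge\dots\ge r_L=\delta\right\}.\tag{1.1}$$
We prove that $N_K(h,\delta)$ is the budget needed for accuracy $\delta$. This holds over every class defined by a growth condition, and also locally at each monotone function. The constants do not depend on $K$, so the result covers the whole range from one batch to fully sequential sampling. When $h$ is unknown, the required budget grows in the worst case by a factor of exact order $1+\log K$.

The procedure uses isotonic regression at every stage to estimate both the crossing and the width of the region where the signal is hidden by noise. These estimates become the center and scale of the next design. That design has polynomial tails, so a poor stage can be corrected by later ones, and failure probabilities need not be summed over stages.

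Multistage isotonic procedures were studied by Tang et al. [20] and by Mallik, Banerjee and Michailidis [14], who obtain limit laws when $f'(d_0)>0$, with two-stage rates arbitrarily close to $n^{-4/9}$. For jumps, Hall and Molchanov [9] and Lan, Banerjee and Michailidis [13] obtain rates close to $n^{-K}$. Each of these designs is tuned to one type of crossing.

Fully sequential methods go back to Robbins and Monro [17] and Lai and Robbins [12]. Burnashev and Zigangirov [2] and Karp and Kleinberg [11] treat signals of fixed size, and Castro and Nowak [5] treat polynomial growth. Zhu et al. [22] adapt to the local modulus of the function up to logarithmic factors. Yu, Banerjee and Ritov [21] obtain $n^{-1/(2\gamma)}$ up to logarithmic factors for a crossing of unknown order $\gamma$, without assuming monotonicity. For monotone $f$, our results remove these factors and show that about $\log\log n$ stages are necessary and sufficient for that rate.

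Lower bounds that proceed one batch at a time appear in [6, 8, 16], and Jiang and Ma [10] find a price of adaptation in batched contextual bandits. A factor $\log K$ and a harmonic allocation also occur in best arm identification [1, 4], where $K$ counts arms. To our knowledge, neither the characterization (1.1) nor the price of adaptation for the present problem was known.

Section 2 describes the procedure and Section 3 states its optimality properties. Section 4 evaluates the bounds in two standard models. Section 5 concludes, and the Appendix contains the proofs.

## 2. Multistage procedures

Subtracting $\theta_0$ from the responses, we take $\theta_0=0$. Let $\mathscr F$ be the class of nondecreasing $f:[0,1]\to\mathbb R$ for which there is a point $d_0=d_0(f)\in[0,1]$ with $f<0$ on $[0,d_0)$ and $f>0$ on $(d_0,1]$. Continuity is not required.

At stage $k$, a *$K$-stage procedure with budget $n$* chooses the number $n_k\ge0$ of new design points and their locations. Both may depend on the earlier data and on independent randomization, subject to $n_1+\dots+n_K\le n$. We use one of two assumptions on the errors.

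**(A1)** Given the past, the errors within a stage are independent and centered, and $E|\varepsilon|^q\le\sigma^q$ for known $\sigma>0$ and $q\ge2$.

**(A2)** The errors are independent $N(0,\sigma^2)$ variables, with $\sigma$ known.

Assumption (A1) allows heteroskedastic and binary responses, and (A2) implies (A1) with $q=2$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $q$. Under (A2) they are absolute.

### 2.1. Preliminaries: a single stage

Suppose $Y_i=\mu_i+\varepsilon_i$ with $\mu_1\le\dots\le\mu_m$, and let $\hat\mu$ be the isotonic least squares fit. For $y\in\mathbb R^m$ define
$$W(y)=\min\big\{w\in\{1,2,\dots\}:\ \#\{i:|y_i|\le\sigma/\sqrt w\}\le w\big\}.$$
The inequality in this definition holds exactly for $w\ge W(y)$, and $W(y)\le m$. The number $W(\mu)$ measures how many design points have a sign that local averaging cannot determine. It is a discrete analogue of the local widths of Cai, Low and Xia [3]. We estimate the crossing and this width by
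$$\hat\imath=\#\{i:\hat\mu_i<0\},\qquad \hat w=W(\hat\mu).\tag{2.1}$$

**Lemma 2.1.** *Assume (A1). Let $w=W(\mu)$, and let $i_0\in\{0,\dots,m\}$ satisfy $\mu_i\le0$ for $i\le i_0$ and $\mu_i\ge0$ for $i>i_0$. Then*
$$\zeta=\max\{\hat w/w,\ w/\hat w,\ |\hat\imath-i_0|/w\}$$
*satisfies $P(\zeta>t)\le Ct^{-q/2}$ for all $t>0$.*

### 2.2. A procedure based on $K$-stage designs

The multistage isotonic procedure (MIP) takes batch sizes $n_1,\dots,n_K\ge1$. It uses a constant $\Lambda\ge1$ that depends only on $q$ and is fixed in the Appendix. Start from $\hat d^{(0)}=1/2$ and $s^{(0)}=1$. At stage $k$, put $m=n_k$ and proceed as follows.

1. Define $T(u)=\hat d^{(k-1)}+s^{(k-1)}u/(1-|u|)$ for $|u|<1$. Let $u_0<\dots<u_m$ be equally spaced, with $T(u_0)=0$ and $T(u_m)=1$.
2. Observe one response at each point $x_i=T(u_i)$, $i=1,\dots,m$, and compute (2.1) from these responses.
3. Put $\hat v=\hat w/m$ and $\tilde u=(1-\hat v)u_{\hat\imath}$, and set
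$$\hat d^{(k)}=T(\tilde u),\qquad s^{(k)}=\min\{1,\ \Lambda\hat v\,T'(\tilde u)\}.$$

The final estimate is $\hat d^{(K)}$, and the confidence interval of level $1-\alpha$ is
$$\hat d^{(K)}\pm4(2/\alpha)^{8/q}s^{(K)}.\tag{2.2}$$

### 2.3. Dividing the budget

When nothing is known about $f$ and $K\le n/2$, we use
$$n_k=\left\lceil\frac n8\left(\frac1{j(1+\log K)}+\frac1{j^2}+\frac1K\right)\right\rceil,\qquad j=K-k+1.\tag{2.3}$$
These sizes sum to at most $n$. The first term gives a guarantee for all monotone functions. The second and third improve it for polynomial crossings and for jumps, respectively.

## 3. Optimality properties of multistage estimators

A *profile* is a nonincreasing function $h:(0,1]\to[1,\infty)$. To $f\in\mathscr F$ we attach two profiles,
$$h_f(r)=1\vee\sup_{|x-d_0|\ge r}\frac{\sigma^2}{f(x)^2},\qquad h_f^\circ(r)=1\vee\inf_{|x-d_0|<r}\frac{\sigma^2}{f(x)^2},$$
where $\sup\emptyset=0$. The first is governed by the flatter side of the crossing and the second by the steeper side. A sequence $r_0,\dots,r_L$ as in (1.1) is called a *chain*, and $a_l=r_{l-1}h(r_l)/r_l$ are its *costs*.

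### 3.1. The multistage isotonic estimator

**Theorem 3.1.** *Assume (A1), and let $f\in\mathscr F$, $K\ge1$ and $0<\delta\le1$.*

*(i) For any batch sizes, the interval (2.2) covers $d_0$ with probability at least $1-\alpha$.*

*(ii) There is a constant $C_0\ge1$ with the following property. Suppose that a chain with $L\le K$ steps ends at $\delta$, and that its costs for some profile $h\ge h_f$ satisfy*
$$\prod_{i=0}^{j-1}n_{K-i}\ \ge\ \prod_{i=0}^{j-1}(C_0a_{L-i}),\qquad j=1,\dots,L.\tag{3.1}$$
*Then*
$$E\big(|\hat d^{(K)}-d_0|+s^{(K)}\big)^{q/8}\le C\delta^{q/8}.\tag{3.2}$$

*(iii) With the allocation (2.3), the bound (3.2) holds whenever*
$$n\ge16C_0(1+\log K)\,N_K(h_f,\delta).$$

**Remark 3.1.** With only a variance bound, the error and the length of (2.2) are $O_P(\delta)$, uniformly in $f$ and $K$. If $q=8$, their expectations are $O(\delta)$. No derivative is estimated and no limit law is used.

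### 3.2. The sample complexity

To define the difficulty of one function $f$, we reveal $f$ to the experimenter up to a bounded distortion of the design scale. Let $\mathscr N(f)$ consist of all $f\circ\phi$, where $\phi$ is an increasing piecewise linear bijection of $[0,1]$ with slopes in $[1/2,2]$.

**Theorem 3.2.** *Assume (A2). Let $f\in\mathscr F$ with $d_0\in[1/4,3/4]$, let $K\ge1$, and let $0<\delta\le1/4$.*

*(i) If a $K$-stage procedure with budget $n$ satisfies*
$$P_g\big(|\hat d-d_0(g)|\le\delta/8\big)\ge3/4\qquad\text{for all }g\in\mathscr N(f),$$
*then $n\ge cN_K(h_f^\circ,\delta)$.*

*(ii) If $n\ge CN_K(h_f^\circ,\delta)$, some $K$-stage procedure with budget $n$ and deterministic batch sizes satisfies*
$$P_g\big(|\hat d-d_0(g)|\le C\delta\big)\ge3/4\qquad\text{for all }g\in\mathscr N(f).$$

For a profile $h$, let $\mathscr F(h)=\{f\in\mathscr F:h_f\le h\}$.

**Theorem 3.3.** *Assume (A2), and let $h$ be any profile, $K\ge1$ and $0<\delta\le1/2$. A $K$-stage procedure whose error is at most $\delta/16$ with probability $3/4$ throughout $\mathscr F(h)$ needs a budget of at least $cN_K(h,\delta)$. With at most $K$ stages and suitable batch sizes of total at most $CN_K(h,\delta)$, the MIP satisfies (3.2) throughout $\mathscr F(h)$.*

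**Remark 3.2.** The procedure in Theorem 3.2(ii) is a modification of the MIP that uses knowledge of $f$. Suppose the two sides of the crossing are comparable, in the sense that $h_f(1\wedge Br)\le Bh_f^\circ(r)$ for some $B\ge1$ and all $r$. Since $h_g(1\wedge2r)\le h_f(r)$ on $\mathscr N(f)$, the unmodified MIP with suitable batch sizes then attains the local bound, with constants depending on $B$.

**Remark 3.3.** Every cost satisfies $a_l\ge\int_{r_l}^{r_{l-1}}h(r)\,dr/r$, and $a_L\ge h(\delta)$. Comparison with the chain through $\delta,2\delta,4\delta,\dots$ gives
$$N_K(h,\delta)\asymp h(\delta)+\int_\delta^1h(r)\,\frac{dr}r\qquad\text{for }K\ge1+\log_2(1/\delta).$$
This is therefore the complexity of fully sequential sampling.

### 3.3. The price of adaptation

In Theorem 3.3, the profile is used only to choose the batch sizes. One might hope to learn these from the data and so remove the factor $1+\log K$ in Theorem 3.1(iii). The next result shows that this is impossible.

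**Theorem 3.4.** *Assume (A2), and fix $K\ge1$, $b\ge1$ and $R>0$. Suppose that for every large $n$ there is a $K$-stage procedure with budget $Rn$ such that*
$$P_f\big(|\hat d-d_0|\le b\delta\big)\ge3/4\quad\text{for all }f\in\mathscr F\text{ and }\delta\in(0,1]\text{ with }N_K(h_f,\delta)\le n.$$
*Then $R\ge c\sum_{j=1}^Kb^{-1/j}/j$.*

**Remark 3.4.** By Theorem 3.1(iii), the hypothesis holds with an absolute constant $b$ and $R=C(1+\log K)$. Hence the price of adaptation has exact order $1+\log K$. No data-driven rule for dividing the budget improves on (2.3) in the worst case by more than a constant factor.

## 4. Performance in two standard models

In this section, the *minimax error* over a class is the infimum of the radii that some $K$-stage procedure with budget $n$ guarantees with probability $3/4$.

**Theorem 4.1.** *Assume (A2), and let $\kappa\ge1$ and $1\le K\le n/2$.*

*(i) Let $h(r)=\kappa r^{-2\gamma}$ with $\gamma>0$, and let $n\ge C\kappa$. Up to factors depending only on $\gamma$, the minimax error over $\mathscr F(h)$ is*
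$$(\kappa/n)^{\nu_K},\qquad \nu_K=\frac{1-(2\gamma+1)^{-K}}{2\gamma}.$$

*(ii) Let $h\equiv\kappa$ and $n\ge C\kappa K$. The minimax error over $\mathscr F(h)$ lies between $(c\kappa K/n)^K$ and $(C\kappa K/n)^K$.*

*The MIP with allocation (2.3) attains all these upper bounds simultaneously.*

Part (i) covers $|f(x)|\gtrsim|x-d_0|^\gamma$, and part (ii) covers a jump across the target level. For fixed $K$, some of the resulting errors are as follows.

| Crossing | $K=1$ | $K=2$ | $K=3$ |
|---|---|---|---|
| Cubic, $\gamma=3$ | $n^{-1/7}$ | $n^{-8/49}$ | $n^{-57/343}$ |
| Linear, $\gamma=1$ | $n^{-1/3}$ | $n^{-4/9}$ | $n^{-13/27}$ |
| Square root, $\gamma=1/2$ | $n^{-1/2}$ | $n^{-3/4}$ | $n^{-7/8}$ |
| Jump | $n^{-1}$ | $n^{-2}$ | $n^{-3}$ |

**Remark 4.1.** Because part (i) is uniform in $K$, the sequential rate $n^{-1/(2\gamma)}$ is attainable if and only if
$$K\ge\frac{\log\log n}{\log(2\gamma+1)}-O(1).$$
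Any choice with $K/\log\log n\to\infty$ and $K\le n/2$ gives this rate for all $\gamma$ at once, with confidence intervals of the same order.

**Remark 4.2.** Apply Theorem 3.2 to a straight line. It shows that two stages cannot improve on $n^{-4/9}$ uniformly, even over functions with slopes between $1/2$ and $2$. The parametric rate in [19] therefore depends on smoothness beyond a Lipschitz condition.

## 5. Conclusions

The trade-off between stages, observations and accuracy in monotone inverse regression is given by (1.1). Isotonic regression with heavy-tailed designs attains the minimax bound and supplies valid confidence intervals. Knowledge of the growth condition matters only for dividing the budget, and in the worst case it is worth a factor of order $\log K$.

We have not optimized constants or studied the procedure numerically, and the interval (2.2) is conservative. Optimality is proved at a fixed confidence level, with a known bound on the noise. When the two sides of the crossing differ greatly, the guarantee for the MIP follows the flatter side. We have not determined how much of the advantage of the steeper side can be obtained adaptively.

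## Appendix

We first prove Lemma 2.1. The argument rests on a tail bound for isotonic regression of the type used by Durot [7].

**Proof of Lemma 2.1.** For $a\in\mathbb R$, $\eta>0$ and $t\ge1$, we claim that
$$P\big(\#\{i:\mu_i\le a,\ \hat\mu_i\ge a+\eta\}\ge t\big)\le C\big(\sigma^2/(t\eta^2)\big)^{q/2}.\tag{A.1}$$
Let $j$ be the last index with $\mu_j\le a$, and put $S_l=\varepsilon_{j-l+1}+\dots+\varepsilon_j$. On the event in (A.1), $\hat\mu_i\ge a+\eta$ for $i=j-\lceil t\rceil+1$. The max–min formula [18] states that $\hat\mu_i=\max_{l\le i}\min_{l'\ge i}\bar Y_{[l,l']}$, where $\bar Y_{[l,l']}$ is the average of $Y_l,\dots,Y_{l'}$. Taking $l'=j$ gives $\max_{l\ge t}S_l/l\ge\eta$.

The inequalities of Doob and Marcinkiewicz–Zygmund give $E\max_{l\le L}|S_l|^q\le C\sigma^qL^{q/2}$. Applying Markov's inequality on each range $2^kt\le l<2^{k+1}t$ and summing over $k\ge0$ proves (A.1). The same bound holds for downward deviations. We use it three times.

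(a) Let $w'\ge4w$ be an integer and suppose $\hat w>w'$. More than $w'$ indices have $|\hat\mu_i|\le\sigma/(2\sqrt w)$, while at most $w$ have $|\mu_i|\le\sigma/\sqrt w$. Thus (A.1) applies on one side with $t=3w'/8$ and $\eta=\sigma/(2\sqrt w)$. Hence $P(\hat w>w')\le C(w/w')^{q/2}$.

(b) Let $w'$ be an integer with $1\le w'\le w/8$, and suppose $\hat w\le w'$. By minimality of $w$, at least $w$ indices have $|\mu_i|\le\sigma/\sqrt{w-1}\le\sigma/(2\sqrt{w'})$. At most $w'$ have $|\hat\mu_i|\le\sigma/\sqrt{w'}$. Taking $t=7w/16$ and $\eta=\sigma/(2\sqrt{w'})$ gives $P(\hat w\le w')\le C(w'/w)^{q/2}$.

(c) Suppose $i_0-\hat\imath>tw$ with $t\ge2$. The indices in $(\hat\imath,i_0]$ have $\hat\mu_i\ge0$, and all but $w$ of them have $\mu_i<-\sigma/\sqrt w$. By (A.1), this has probability at most $Ct^{-q/2}$. The case $\hat\imath-i_0>tw$ is symmetric.

These bounds prove the lemma for $t\ge8$. Enlarging $C$ covers smaller $t$. ∎

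### A.1. Proofs for Section 3.1

For a center $y\in[0,1]$, a scale $s\in(0,1]$ and a point $d\in[0,1]$, put
$$A=1+|y-d|/s,\qquad V=V(y,s;d)=sA^2.$$
Then
$$s+|y-d|\le V\le2A.\tag{A.2}$$
Up to a bounded factor, $V$ is the reciprocal of the design density at $d$. Tracking such a reciprocal is an idea from Burnashev and Zigangirov [2].

**Lemma A.1.** *Assume (A1). Let $f$ be nondecreasing, with $f\le0$ to the left of $d$ and $f\ge0$ to the right. Run one stage of size $m$ from $(y,s)$, and let $A'$ and $V'$ refer to the new center and scale. With $\zeta$ as in Lemma 2.1,*
$$A'\le2+5\zeta^2A/\Lambda.\tag{A.3}$$
*Moreover, if $r>0$, $H\ge1$, and $f(x)^2\ge\sigma^2/H$ whenever $|x-d|\ge r$, then*
$$V'\le C\Lambda\zeta^3\big\{VH/m+r\min(A,\,1+r/s)\big\}.\tag{A.4}$$

**Proof.** Since $s\le1$, we have $1/2\le u_m-u_0\le2$, so the grid spacing lies in $[1/(2m),2/m]$. Let $u^*=T^{-1}(d)$, so that $1-|u^*|=1/A$. The index $i_0$ in Lemma 2.1 can be chosen with $|u_{i_0}-u^*|\le2/m$. With $v=w/m$,
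$$\Delta:=|\tilde u-u^*|\le\hat v+2\zeta v+2/m\le5\zeta v,\qquad v/\zeta\le\hat v\le\zeta v.$$

Put $z=1-|\tilde u|$, so that $\hat v\le z\le1$. The scale before truncation at $1$ is $\bar s=\Lambda s\hat v/z^2$. Direct calculation gives
$$|T(u)-T(u')|\le\frac{s|u-u'|}{(1-|u|)(1-|u'|)}.$$
Thus the new error $D'=|T(\tilde u)-d|$ satisfies
$$\frac{D'}{\bar s}\le\frac{z\Delta A}{\Lambda\hat v}\le\frac{5\zeta^2A}{\Lambda}.$$
If the scale is truncated, then $A'\le2$. This proves (A.3).

Next, $1/A\le z+\Delta$ implies $1/(Az)\le1+\Delta/\hat v$. Therefore
$$\bar s\Big(1+\frac{D'}{\bar s}\Big)^2\le\Lambda\hat vV\Big(\frac1{Az}+\frac{\Delta}{\Lambda\hat v}\Big)^2\le\Lambda V\,\frac{(\hat v+2\Delta)^2}{\hat v}\le121\Lambda\zeta^3vV.$$
If the scale is truncated, then $V'\le4\le4\bar s$. In either case,
$$V'\le484\Lambda\zeta^3vV.\tag{A.5}$$

It remains to bound $vV$. Suppose first that $r\le sA/2$. On $(d-r,d+r)$ we have $(T^{-1})'(x)=s/(s+|x-y|)^2\le4/V$, so this interval contains at most $1+16mr/V$ design points. For an integer $w'>H$, no other design point has $|f(x_i)|\le\sigma/\sqrt{w'}$. Hence $w\le\max(H+1,\,1+16mr/V)$, and
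$$vV\le2VH/m+16r.$$
If instead $r>sA/2$, then $vV\le V\le2rA$ and $A\le2r/s$. In both cases (A.4) follows from (A.5). ∎

**Proof of Theorem 3.1.** Put $\beta=q/8$, and let $A_k$ and $V_k$ refer to $(\hat d^{(k)},s^{(k)})$ and $d_0$. By Lemma 2.1, the conditional expectation of $\zeta^{3\beta}$ given the past is at most a constant $C_1$ at every stage. Fix $\Lambda\ge1$ with $C_1(10/\Lambda)^\beta\le1/2$.

(i) By (A.3) and the inequality $(x+y)^\beta\le2^\beta(x^\beta+y^\beta)$,
$$EA_k^\beta\le4^\beta+\tfrac12EA_{k-1}^\beta.$$
Since $A_0\le2$, we get $EA_k^\beta\le2\cdot4^\beta$ for all $k$. Markov's inequality gives the coverage of (2.2).

(ii) By (A.2), (A.4) and the bound on $EA_k^\beta$, there is a constant $B\ge1$ such that $EV_k^\beta\le B^\beta$ and
$$EV_k^\beta\le(Br)^\beta+\big(Bh(r)/n_k\big)^\beta\,EV_{k-1}^\beta\qquad\text{for all }r\in(0,1].$$
Put $y_l=EV_{K-L+l}^\beta/r_l^\beta$. Then $y_0\le B^\beta$ and
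$$y_l\le B^\beta+(Ba_l/n_{K-L+l})^\beta\,y_{l-1}.\tag{A.6}$$
Iterating, and using (3.1) with $C_0=2B$, we obtain
$$y_L\le B^\beta\sum_{j=0}^{L}\prod_{i=0}^{j-1}\Big(\frac{Ba_{L-i}}{n_{K-i}}\Big)^\beta\le B^\beta\sum_{j\ge0}2^{-j\beta}.$$
Together with (A.2), this gives (3.2).

(iii) Choose a chain of total cost $N\le2N_K(h_f,\delta)$. The allocation satisfies $n_{K-i}\ge C_0N/(i+1)$. By the arithmetic–geometric mean inequality,
$$\prod_{i<j}n_{K-i}\ge\frac{(C_0N)^j}{j!}\ge\Big(\frac{C_0N}j\Big)^j\ge\prod_{i<j}(C_0a_{L-i}).$$
Thus (ii) applies. ∎

### A.2. Proofs for Section 3.2

We begin with a random element of $\mathscr N(f)$. Fix $J\ge1$, put $\rho_j=2^{-j-2}$, and let $\xi_1,\dots,\xi_J$ be independent uniform signs. For $0\le j\le J$ define
$$e_j=d_0+\frac12\sum_{i\le j}\xi_i\rho_i,\qquad I_j=(e_j-\rho_j,\ e_j+\rho_j).$$
These intervals are nested. Let $\phi_\xi$ be the identity outside $I_0$, send $e_j\pm\rho_j$ to $d_0\pm\rho_j$ for each $j$, and be linear between these points. Its slopes belong to $\{2/3,1,2\}$. Hence $g_\xi=f\circ\phi_\xi$ belongs to $\mathscr N(f)$ and crosses zero at $e_J$.

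Put $h_0=1$ and $h_j=h_f^\circ(\rho_{j-1})$ for $j\ge1$. This sequence is nondecreasing. The construction has two properties.

**(P1)** Outside $I_{j-1}$, the function $g_\xi$ depends only on $\xi_1,\dots,\xi_{j-1}$. If $h_j>1$, then $g_\xi^2\le\sigma^2/h_j$ on $I_{j-1}$.

**(P2)** Given $\xi_1,\dots,\xi_t$, and for $j\ge t$, the point $e_j$ is uniform on a grid of $2^{j-t}$ points with spacing $\rho_j$. In particular, a fixed $x$ lies in $I_j$ with conditional probability at most $2^{1+t-j}$.

After each stage we reveal just enough signs to make the remaining ones exactly uniform again. The device is a nested form of the splitting construction of Nummelin [15]. The revealed signs are used only in the analysis.

**Lemma A.2.** *Assume (A2), and run any $K$-stage procedure on $g_\xi$. On an extension of the probability space there are random integers $0=\tau_0\le\dots\le\tau_K\le J$ with the properties below. Here $\mathcal G_k$ is generated by the procedure's randomization, the first $k$ stages of data, $\tau_1,\dots,\tau_k$ and $\xi_1,\dots,\xi_{\tau_k}$.*

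*(i) Given $\mathcal G_k$, the signs $\xi_j$ with $j>\tau_k$ are independent and uniform.*

*(ii) For $\tau_{k-1}<j\le J$,*
$$P(\tau_k\ge j\mid\mathcal G_{k-1})\le28\big(n_k2^{\tau_{k-1}-j}/h_j\big)^{1/2}.$$

*(iii) Let $G_k$ be the least nonnegative integer such that*
$$2^{\tau_k-\tau_{k-1}-G_k}\le\max(1,\ n_k/h_{\tau_k}).\tag{A.7}$$
*There is an absolute positive integer $\lambda$ for which the event*
$$\mathcal E=\Big\{\sum_{k>K-j}G_k\le\lambda j\ \text{ for }j=1,\dots,K\Big\}$$
*has probability at least $7/8$.*

**Proof.** We use induction on $k$. Condition on $\mathcal G_{k-1}$ and write $t=\tau_{k-1}$. The design of stage $k$ is then fixed. Let $p_\xi$ be the density of its response vector $Y$, and put
$$p_{\xi,j}(y)=\min\{p_{\xi'}(y):\xi'_i=\xi_i\text{ for }i\le j\},\qquad t\le j\le J,$$
with $p_{\xi,t-1}=0$. These functions increase with $j$, and $p_{\xi,J}=p_\xi$. For an independent uniform variable $U$ on $(0,1)$, define
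$$\tau_k=\min\{j\ge t:\ Up_\xi(Y)\le p_{\xi,j}(Y)\}.$$
The joint density of $(\xi,Y,\tau_k)$ at $(\xi,y,j)$ is $2^{t-J}\{p_{\xi,j}(y)-p_{\xi,j-1}(y)\}$. It does not depend on the signs after the $j$th, which proves (i).

For (ii), fix $\xi$ and let $m$ be the number of stage-$k$ design points in $I_{j-1}$. We claim that
$$P(\tau_k\ge j\mid\mathcal G_{k-1},\xi)\le14\sqrt{m/h_j}.\tag{A.8}$$
If $m=0$, the probability is zero by (P1). If $m\ge h_j$, the bound is trivial. Otherwise $h_j>1$. Since $1-x\le\log(1/x)$, the probability is at most
$$E\max_{\xi'}\log\frac{p_\xi(Y)}{p_{\xi'}(Y)}=\sigma^{-2}E\max_{\xi'}\sum_{x_i\in I_{j-1}}\Big\{(g_\xi-g_{\xi'})(x_i)\,\varepsilon_i+\tfrac12(g_\xi-g_{\xi'})(x_i)^2\Big\},$$
where $\xi'$ agrees with $\xi$ in its first $j-1$ entries.

By (P1), the quadratic terms contribute at most $2m/h_j$. Order the $m$ points, and let $S_i$ be the partial sums of their errors. Each $g_{\xi'}$ is monotone, so summation by parts gives
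$$\Big|\sum_{x_i\in I_{j-1}}g_{\xi'}(x_i)\varepsilon_i\Big|\le3\sigma h_j^{-1/2}\max_i|S_i|.$$
As $E\max_i|S_i|\le2\sigma\sqrt m$, the linear terms contribute at most $12\sqrt{m/h_j}$. This proves (A.8). By (P2) and the induction hypothesis, $E(m\mid\mathcal G_{k-1})\le4n_k2^{t-j}$. Jensen's inequality now gives (ii).

For (iii), let $i\ge0$. If $G_k>i$, then $\tau_k$ is at least the first $j>t$ with $2^{j-t}h_j>2^in_k$. By (ii),
$$P(G_k>i\mid\mathcal G_{k-1})\le28\cdot2^{-i/2}.$$
Hence $E(2^{G_k/4}\mid\mathcal G_{k-1})\le C_2$ for an absolute constant $C_2$. Markov's inequality gives $P(\mathcal E^c)\le\sum_{j\ge1}(C_22^{-\lambda/4})^j$, which is at most $1/8$ for large $\lambda$. ∎

Lemma A.2 is not sharp for very small batches. These are handled by an information bound, which extends the argument for noisy binary search [11] to signals of varying size.

**Lemma A.3.** *Assume (A2). If a procedure with budget $n$ identifies $\xi$ with probability at least $3/4$, then $\sum_{j\le J:\,h_j>1}h_j\le4n$.*

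**Proof.** Let $m_i$ be the expected number of design points in $I_{i-1}\setminus I_i$ for $i<J$, and in $I_{J-1}$ for $i=J$. Then $\sum_im_i\le n$.

Fix $j$ with $h_j>1$, and consider the mutual information between the data and $(\xi_j,\dots,\xi_J)$, given the earlier signs. Each sign is recovered with probability at least $3/4$. By Fano's inequality, each contributes at least $\log2+\frac14\log\frac14+\frac34\log\frac34>\frac18$.

The same information is at most the average Kullback–Leibler divergence to any law that depends only on the earlier signs. Use the regression function that equals $g_\xi$ outside $I_{j-1}$ and zero inside. By (P1) and the chain rule,
$$\frac{J-j+1}8\le\sum_{i=j}^J\frac{m_i}{2h_i}.$$
Let $j_0$ be the first index with $h_{j_0}>1$. Multiply this inequality by $h_{j_0}$ for $j=j_0$, and by $h_j-h_{j-1}$ for $j>j_0$. Summing gives $\frac18\sum_{i\ge j_0}h_i\le n/2$. ∎

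**Proof of Theorem 3.2(i).** At most $n$ stages are nonempty, and $N_K$ is nonincreasing in $K$. We may therefore assume $K\le n$.

Let $J\ge1$ be the least integer with $\rho_{J-1}\le\delta$. Then $\rho_J>\delta/4$, so an error of at most $\delta/8$ identifies $\xi$, and Lemma A.3 applies. On $\{\tau_K<J\}$, Lemma A.2(i) bounds the conditional probability of success by $1/2$. Hence $P(\tau_K=J)\ge1/2$, and we can fix an outcome in $\mathcal E\cap\{\tau_K=J\}$. We build a cheap chain from this outcome.

Set $Z_0=0$ and
$$Z_k=\max(0,\ Z_{k-1}+G_k-\lambda),\qquad \ell_k=\tau_k-Z_k.$$
On $\mathcal E$ we have $Z_K=0$, so $\ell_K=J$. Also,
$$G_k-\lambda\le Z_k-Z_{k-1}\le G_k\le\tau_k-\tau_{k-1}.$$
It follows that $0\le\ell_k-\ell_{k-1}\le\tau_k-\tau_{k-1}-G_k+\lambda$. By (A.7) and $h_{\ell_k}\le h_{\tau_k}$,
$$2^{\ell_k-\ell_{k-1}}h_{\ell_k}\le2^\lambda(n_k+h_{\ell_k}).$$
Sum over those $k$ with $\ell_k>\ell_{k-1}$. The corresponding levels are distinct, so Lemma A.3 bounds the sum by $2^\lambda(n+K+4n)\le6\cdot2^\lambda n$.

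For these $k$, the radii $\max(\delta,\rho_{\ell_k-1})$, preceded by $1$, form a chain with at most $K$ steps that ends at $\delta$. Each of its costs for $h_f^\circ$ is at most twice the corresponding term of the sum. Hence $N_K(h_f^\circ,\delta)\le12\cdot2^\lambda n$. ∎

**Proof of Theorem 3.2(ii).** Take a chain whose total cost for $h_f^\circ$ is at most $2N_K(h_f^\circ,\delta)$. Let $M_l=\sup_{|x-d_0|<r_l}|f(x)|$. Put $\theta_l=M_l/2$ if the supremum of $f$ over this set equals $M_l$, and $\theta_l=-M_l/2$ otherwise. Run $L$ stages of the MIP with two changes. At stage $l$, subtract $\theta_l$ from the responses, and afterwards replace the new scale $s'$ by $s'\vee r_l$.

Let $g\in\mathscr N(f)$ and $d=d_0(g)$. Then $g-\theta_l\ge M_l/2$ for $x\ge d+2r_l$, and $g-\theta_l\le-M_l/2$ for $x\le d-2r_l$. So $g-\theta_l$ satisfies the hypotheses of Lemma A.1 at a point $e$ with $|e-d|\le2r_l$, with $r=4r_l$ and $H=4h_f^\circ(r_l)$.

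For any scale $s\ge r_l$, the values $V(y,s;e)$ and $V(y,s;d)$ differ by a factor of at most $9$. Moreover,
$$V(y',s'\vee r_l;e)\le2\{r_l+V(y',s';e)\}.$$
The scale entering stage $l$ is at least $r_{l-1}\ge r_l$. Thus (A.4) gives, for the values of $V$ at $d$,
$$V_l\le C\zeta^3\{V_{l-1}h_f^\circ(r_l)/n_l+r_l\}.$$
This yields (A.6) with $K=L$, $\beta=1/4$ and a larger absolute constant $B$. Choose $n_l=\lceil2Ba_l\rceil$. Then $EV_L^{1/4}\le C\delta^{1/4}$, and the total size is at most $CN_K(h_f^\circ,\delta)$. Markov's inequality completes the proof. ∎

**Proof of Theorem 3.3.** For the upper bound, take a chain of total cost at most $2N_K(h,\delta)$. Use $L$ stages of sizes $\lceil C_0a_l\rceil$ and apply Theorem 3.1(ii).

For the lower bound, let $f(1/2)=0$, and elsewhere let
$$f(x)=\sigma\,\mathrm{sign}(x-1/2)\,h(2|x-1/2|)^{-1/2}.$$
Then $\mathscr N(f)\subset\mathscr F(h)$ and $h_f^\circ(r)\ge h(1\wedge2r)$. Replacing each radius $r_l$ by $1\wedge2r_l$ shows that $N_K(h_f^\circ,\delta/2)\ge N_K(h,\delta)$. Now apply Theorem 3.2(i) with $\delta/2$. ∎

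### A.3. Proof for Section 3.3

We use functions whose signal drops sharply at several distances from the crossing. An experimenter who knows the profile saves most of the budget for the stages after the last drop. One who does not know it must treat every drop as possibly the last.

**Proof of Theorem 3.4.** Let $Q\to\infty$ through powers of $2$, and put $m=Q^{2K+1}$ and $n=4Km$. All limits are taken with $K$, $b$ and $R$ fixed.

*Step 1: the functions.* For a set $S\subset\{0,\dots,K-1\}$ containing $0$, define
$$H_k=Q^{|S\cap[0,k-1]|},\qquad \ell_0=0,\qquad \ell_k=\ell_{k-1}+\log_2(m/H_k),\qquad k=1,\dots,K.$$
Put $h_j=H_k$ for $\ell_{k-1}<j\le\ell_k$, and $h_j=H_K$ for $j>\ell_K$. Let $f_S(1/2)=0$ and
$$f_S(x)=\sigma\,\mathrm{sign}(x-1/2)\,h_j^{-1/2}\qquad\text{for }\rho_j\le|x-1/2|<\rho_{j-1},$$
using $j=1$ also when $|x-1/2|\ge\rho_0$. Then $h_{f_S}^\circ(\rho_{j-1})=h_j$, in agreement with Section A.2.

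Let $i=\max S$, $p=K-i$ and $H=H_K$, and set
$$\delta_S=2\rho_{\ell_i}\big(pH/(Km)\big)^p.$$
Every $g\in\mathscr N(f_S)$ has $h_g(2\rho_j)\le h_j$ for $j\ge1$, and $h_g\le H$. Consider the chain with $r_k=2\rho_{\ell_k}$ for $1\le k\le i$, and $r_k=2\rho_{\ell_i}(pH/(Km))^{k-i}$ for $i<k\le K$. Apart from a factor $2$ in the first cost, its first $i$ costs are at most $m$ and its last $p$ costs are at most $Km/p$. Hence
$$N_K(h_g,\delta_S)\le n.\tag{A.9}$$

Choose one $J$ with $J\ge\ell_K$ and $\rho_J\le\delta_S$ for all $S$. Write $E_S$ for expectation when the regression function is $f_S\circ\phi_\xi$ with uniform $\xi$, and apply Lemma A.2.

*Step 2: the procedure cannot run ahead.* We claim that $\tau_k\le\ell_k+O_P(1)$ for all $k$, and that $P(\tau_k>\ell_k)\to0$ for $k\in S$. This is clear for $k=0$.

Assume the claim for $k-1$. Since $\ell_k-\ell_{k-1}\to\infty$, we have $\tau_{k-1}\le\ell_k$ with probability tending to one. On that event, Lemma A.2(ii) gives, for $j>\ell_k$,
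$$P(\tau_k\ge j\mid\mathcal G_{k-1})\le28\big(4RK\,2^{\tau_{k-1}-\ell_{k-1}}\,2^{\ell_k-j}\,H_k/h_j\big)^{1/2}.$$
Here $H_k/h_j\le1$ always, and $H_k/h_j\le1/Q$ if $k\in S$. The claim follows.

*Step 3: future drops cannot be anticipated.* Suppose $S$ and $S'$ agree on $[0,k-1]$. They have the same $\ell_k$, and $f_S\circ\phi_\xi=f_{S'}\circ\phi_\xi$ outside $I_{\ell_k}$. Consider a stage $t\le k-1$. By (P2), Lemma A.2(i) and Step 2, the conditional expected number of its design points in $I_{\ell_k}$ is at most
$$2Rn\,2^{\tau_{t-1}-\ell_k}=O_P\big(m2^{\ell_{k-2}-\ell_k}\big)=O_P(H_{k-1}H_k/m)=O_P(1/Q).$$
Run the two experiments with the same signs, errors and randomization. Their first $k-1$ stages then coincide with probability tending to one. These stages determine $n_k$, which is at most $Rn$. Therefore
$$E_Sn_k=E_{S'}n_k+o(n).\tag{A.10}$$

*Step 4: spending after the last drop.* Fix $S$, with $i$, $p$ and $H$ as in Step 1. Given $\mathcal G_K$, property (P2) bounds the probability of an error at most $b\delta_S$ by $3b\delta_S/\rho_{\tau_K}$. By (A.9), the unconditional probability is at least $3/4$. So, with probability at least $1/2$, we have $3b\delta_S/\rho_{\tau_K}\ge1/2$, that is,
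$$2^{\tau_K-\ell_i}\ge\frac1{12b}\Big(\frac{Km}{pH}\Big)^p.$$
For large $Q$, this inequality, the event $\mathcal E$ and the event $\{\tau_i\le\ell_i\}$ hold together with probability at least $1/4$.

Whenever $\tau_k>\ell_i$, we have $h_{\tau_k}=H$. Thus (A.7) gives, for every $k>i$,
$$2^{(\tau_k-\ell_i)_+-(\tau_{k-1}-\ell_i)_+}\le2^{G_k}(n_k+H)/H.$$
Multiplying over $k>i$ on the joint event, we obtain
$$\prod_{k>i}(n_k+H)\ge\frac1{12b}\Big(\frac{Km}{2^\lambda p}\Big)^p.$$
The arithmetic–geometric mean inequality and $(p!)^{1/p}\ge p/e$ then give
$$\sum_{k>i}\frac{K-k+1}p\,(n_k+H)\ge c\,b^{-1/p}n.$$
Since $KH=o(n)$, it follows that
$$\sum_{k>i}\frac{K-k+1}{K-i}\,E_Sn_k\ge c\,b^{-1/(K-i)}n-o(n),\qquad i=\max S.\tag{A.11}$$

*Step 5: averaging.* This step is a randomized form of the weighted mean argument for Carleman's inequality. Draw $S$ by including $0$, and including each $i\in\{1,\dots,K-1\}$ independently with probability $1/(K-i+1)$. For $k>i$,
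$$P\big(S\cap(i,k)=\emptyset\big)=\prod_{t=i+1}^{k-1}\frac{K-t}{K-t+1}=\frac{K-k+1}{K-i}.$$
Assign each stage $k$ to the largest $i\in S$ with $i<k$. By (A.10), $E_Sn_k=E_{S\cap[0,i]}n_k+o(n)$. There are finitely many sets $S$, so averaging the budget constraint and using independence gives
$$Rn\ge\sum_{i=0}^{K-1}E\Big[1\{i\in S\}\sum_{k>i}\frac{K-k+1}{K-i}\,E_{S\cap[0,i]}n_k\Big]-o(n).$$
Apply (A.11) to $S\cap[0,i]$, and note that $P(i\in S)\ge1/(2(K-i))$. Dividing by $n$ and letting $Q\to\infty$ proves the theorem. ∎

### A.4. Proof for Section 4

**Proof of Theorem 4.1.** (i) Put $p=2\gamma+1$, so that $\nu_L=\sum_{j=1}^Lp^{-j}$. The costs of a chain are $a_l=\kappa r_{l-1}r_l^{-p}$, and telescoping gives
$$\delta=\prod_{j=1}^L(\kappa/a_{L-j+1})^{p^{-j}}.\tag{A.12}$$
Hence $N_K(h,\delta)\ge\kappa\delta^{-1/\nu_K}$, and Theorem 3.3 gives the lower bound.

For the upper bound, let $L\le K$ be the largest integer with $8C_0\kappa L^2\le n$. Prescribe the costs $a_{L-j+1}=n/(8C_0j^2)$. They increase with their index and are at least $\kappa$, so the recursion $r_l^p=\kappa r_{l-1}/a_l$ defines a nonincreasing chain. The allocation (2.3) satisfies (3.1) for this chain. Since $\sum_jp^{-j}\log j<\infty$, (A.12) gives $\delta\le C_\gamma(\kappa/n)^{\nu_L}$.

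If $L<K$, then $n/\kappa<8C_0(L+1)^2$ and $\nu_K-\nu_L\le p^{-L}/(2\gamma)$. Thus $(n/\kappa)^{\nu_K-\nu_L}\le C_\gamma$. In either case Theorem 3.1(ii) gives the stated bound.

(ii) By the arithmetic–geometric mean inequality, $N_K(h,\delta)=\kappa\min_{L\le K}L\delta^{-1/L}$. The minimum is attained at $L=K$ when $\delta\le e^{-K}$. Theorem 3.3, applied with $\delta=(c\kappa K/n)^K$ for a small constant $c$, gives the lower bound. For the upper bound, use the chain $r_l=(8C_0\kappa K/n)^l$. Its costs equal $n/(8C_0K)$, so (2.3) satisfies (3.1). ∎
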